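\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry,enumitem}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{cond}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\Supp}{\mathcal{S}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\bth}{{\bm\theta}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bt}{{\bm t}}
\newcommand{\be}{{\bm e}}
\newcommand{\bI}{{\bm I}}
\newcommand{\bD}{{\bm\Delta}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\pish}{\pi_{\mathrm{sh}}}
\newcommand{\pisc}{\pi_{\mathrm{sc}}^{(n)}}
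\newcommand{\OP}{O_{\Prob}}
\newcommand{\oP}{o_{\Prob}}

\title{A short proof of the Bernstein--von Mises theorem\\ for the Peaks-Over-Threshold method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian tail inference often fits a Generalised Pareto likelihood to the $k$ largest excesses of a sample. The main theorem of Dombry, Padoan and Rizzelli states that the resulting posterior contracts at rate $\sqrt k$, is asymptotically Gaussian and gives credible intervals with the nominal coverage. We give a short proof, based on an exact identity for the log-likelihood and on Fatou's lemma. We also show that the statement needs a correction: for some absolutely continuous distributions satisfying all its hypotheses, the posterior of the shape parameter escapes to infinity. This is the only obstruction. Under the original hypotheses we prove all three conclusions for the posterior truncated at any finite shape level above the true one, and we characterise when the truncation can be dropped. It can be dropped whenever the global likelihood bound behind the original proof is valid, and in particular under von Mises' condition.
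\end{abstract}

\section{Introduction}

\subsection{Statistical model and its difficulties}

The Peaks Over Threshold (POT) method treats the excesses over a high order statistic as a sample from a Generalised Pareto (GP) distribution with shape $\gamma$ and scale $\sigma$. Its justification is the limit theorem of \citet{BdH74}. For any finite sample the GP model is only an approximation, the threshold is random, and the appropriate scale changes with the sample size. In addition, the support of the model depends on its parameters. Derivatives of the log-likelihood can therefore be unbounded arbitrarily close to the true parameter, which makes the usual Taylor expansions hard to control.

\subsection{Objectives and contributions}

Likelihood asymptotics for the POT method were developed by \citet{Smith87} and \citet{DFdH04}, among others. The Bayesian theory is due to \citet{DPR}, hereafter DPR. Their Theorem 2.8 asserts a contraction rate, a Bernstein--von Mises (BvM) theorem and the asymptotic coverage of credible intervals, for a class of priors that includes improper and data-dependent ones. According to their main text, which is our basis for comparison, the proof goes through uniform convergence of the log-likelihood and its derivatives, estimates of the Hessian, three upper bounds for the likelihood and the limit law of the score. \citet{CPR25} follow the same route for time series. We know of no other proof.

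Our first contribution is a shorter one. The reciprocal of the GP hazard rate is linear in $(\gamma,\sigma)$. As a result, the identity $1/(1+x)=1-x+x^2/(1+x)$ gives an \emph{exact} expansion of the log-likelihood, in which the only singular term is the integral of a nonnegative function. Upper bounds for the likelihood then follow from Fatou's lemma. We need no Hessian, no maximum likelihood estimator and no Gaussian approximation of a tail process, and the three signs of the extreme value index are treated together. For coverage, scale invariance replaces the computation of a sandwich covariance matrix. No result of DPR is used.

Our second contribution is a correction. \emph{Theorem 2.8 of DPR is false in the generality in which it is stated}, so we do not prove it verbatim. Its hypotheses allow an excess to be extremely close to zero, and one such excess can send the posterior to $\gamma=\infty$ (Proposition \ref{prop:counter}). Theorem \ref{thm:main} keeps the hypotheses of DPR and proves their three conclusions whenever this escape is excluded, by a criterion that is both necessary and sufficient. The criterion is met if the shape prior has bounded support, or if the geometric mean of the normalised excesses stays away from zero. The latter property is implied by the global bound on which DPR rely (Remark \ref{rem:DPR}), so every case in which their argument is valid is covered.

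\subsection{Workflow}

Section \ref{sec:pot} introduces the setting, derives the expansion, states the main theorem and discusses small excesses. The proofs are in Appendix \ref{sec:proofs}. The proof of the main theorem occupies Sections \ref{sec:coupling}--\ref{sec:proofmain}.

\section{The Peaks-Over-Threshold approach}\label{sec:pot}

\subsection{Background}

Let $Y_1,\ldots,Y_n$ be i.i.d.\ with distribution function $F_0$ and order statistics $Y_{1,n}\le\cdots\le Y_{n,n}$. Put $U_0(t)=F_0^{\leftarrow}(1-1/t)$, and let $k=k(n)\to\infty$ with $k=o(n)$. The parameter space is $\Theta=(-1/2,\infty)\times(0,\infty)$ and, as in DPR, the normalised true parameter $\bth_0=(\gamma_0,1)^\top$ lies in $\Theta$. Write $D(x)=(x^{\gamma_0}-1)/\gamma_0$, read as $\log x$ if $\gamma_0=0$.

\begin{cond}\label{cond:so}
There are a positive function $a_0$ and a function $A$ of constant sign, tending to zero and regularly varying with index $\rho\le0$, such that for all $x>0$
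\[
\Rem(t,x):=\frac{U_0(tx)-U_0(t)}{a_0(t)}-D(x)
\quad\text{satisfies}\quad
\lim_{t\to\infty}\frac{\Rem(t,x)}{A(t)}=\int_1^x y^{\gamma_0-1}\int_1^y s^{\rho-1}\,\diff s\,\diff y .
\]
Moreover, $\sqrt k\,A(n/k)\to\lambda\in\Real$.
\end{cond}

This is the usual second-order condition, and it places $F_0$ in the domain of attraction with index $\gamma_0$. For $\bth=(\gamma,\sigma)^\top$, the GP log-density at $z\ge0$ is $-\log\sigma-(1+1/\gamma)\log(1+\gamma z/\sigma)$ if $\sigma+\gamma z>0$, and $-\infty$ otherwise. With the conventions $1/0=\infty$ and $0\cdot\infty=0$, it can be written for all $\gamma>-1$ as
\begin{equation}\label{eq:hazard}
\ell_\bth(z)=-\log\sigma-(1+\gamma)\int_0^z\frac{\diff y}{(\sigma+\gamma y)_+}.
\end{equation}

Let $V$ be standard Pareto, that is, $\Prob(V>x)=1/x$ for $x\ge1$. Then $X=D(V)$ is GP with parameter $\bth_0$. We denote its survival function by $\Gb_0$ and its law by $\mu_0$. On $\Supp=\{z\ge0:1+\gamma_0z>0\}$ we have
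\[
\mu_0(\diff z)=\frac{\Gb_0(z)}{1+\gamma_0z}\,\diff z,\qquad\text{and we set}\quad \bv(z)=\frac{(z,1)^\top}{1+\gamma_0z}.
\]
Write $\mu f=\int f\,\diff\mu$. Since $1+\gamma_0X=V^{\gamma_0}$ and $\Expect V^s=1/(1-s)$ for $s<1$,
\begin{equation}\label{eq:moments}
\mu_0\bv=\frac1{1+\gamma_0}\begin{pmatrix}1\\1\end{pmatrix},\qquad
\bI:=\mu_0(\bv\bv^\top)=\frac1{(1+\gamma_0)(1+2\gamma_0)}\begin{pmatrix}2&1\\1&1+\gamma_0\end{pmatrix}.
\end{equation}
The positive definite matrix $\bI$ is the familiar Fisher information at $\bth_0$: the score $\dot\ell_{\bth_0}(X)$ has mean zero and covariance $\bI$ \citep{Smith87}.

Below, $C$ is a finite deterministic constant that may change from line to line, and ``w.h.p.'' means with probability tending to one as $n\to\infty$.

\subsection{Empirical log-likelihood process asymptotics}\label{sec:lik}

Put $a=a_0(n/k)$. The normalised excesses, their log-likelihood and their empirical survival function are
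\[
Z_i=\frac{Y_{n-i+1,n}-Y_{n-k,n}}{a},\qquad L_n(\bth)=\frac1k\sum_{i=1}^k\ell_\bth(Z_i),\qquad \Gb_n(z)=\frac1k\,\#\{i\le k:Z_i>z\}.
\]
Suppose that all $Z_i$ lie in $\Supp$, and define a measure on $\Supp$ by $\mu_n(\diff z)=\Gb_n(z)\,\diff z/(1+\gamma_0z)$. For $\bu=(u_1,u_2)^\top=\bth-\bth_0$ we have $\sigma+\gamma z=(1+\gamma_0z)(1+\bu^\top\bv(z))$. Hence \eqref{eq:hazard} gives
\[
L_n(\bth)=-\log(1+u_2)-(1+\gamma_0+u_1)\int\frac{\diff\mu_n}{(1+\bu^\top\bv)_+}.
\]
Substituting $1/(1+x)_+=1-x+x^2/(1+x)_+$, which holds for every real $x$, we obtain
\begin{equation}\label{eq:identity}
L_n(\bth)-L_n(\bth_0)=\bu^\top S_n-Q_n(\bu),
\end{equation}
where
\begin{align}
S_n&=(1+\gamma_0)\,\mu_n\bv-(\mu_n1,\,1)^\top,\label{eq:score}\\
Q_n(\bu)&=(1+\gamma)\int\frac{(\bu^\top\bv)^2}{(1+\bu^\top\bv)_+}\,\diff\mu_n-u_1\,\bu^\top\mu_n\bv+\log(1+u_2)-u_2.\label{eq:Q}
\end{align}
For a fixed sample $Q_n(\bu)=O(\|\bu\|^2)$ as $\bu\to\bm0$, so $S_n$ is the score $\nabla L_n(\bth_0)$.

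The same computation applies with $\mu_0$ in place of $\mu_n$. The score term then vanishes by \eqref{eq:moments}, so the corresponding remainder is a Kullback--Leibler divergence between distinct laws:
\begin{equation}\label{eq:KL}
Q_0(\bu)=\Expect\{\ell_{\bth_0}(X)-\ell_\bth(X)\}\in(0,\infty],\qquad\bu\ne\bm0.
\end{equation}
We also record the following consequence of \eqref{eq:moments}:
\begin{equation}\label{eq:quad}
(1+\gamma_0)\,\bu^\top\bI\bu-u_1\,\bu^\top\mu_0\bv-\tfrac12u_2^2=\tfrac12\,\bu^\top\bI\bu .
\end{equation}

\begin{proposition}\label{prop:lik}
Under Condition \ref{cond:so}, w.h.p.\ all $Z_i$ lie in $\Supp$. Furthermore, $\bD_n:=\sqrt k\,S_n=\OP(1)$, $L_n(\bth_0)=-(1+\gamma_0)+\oP(1)$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every $m>0$, $\sup_{\|\bt\|\le m}|kQ_n(\bt/\sqrt k)-\frac12\bt^\top\bI\bt|=\oP(1)$.
\item For every compact $K\subset[-1/2,\infty)\times(0,\infty)$ there is $c>0$ such that, w.h.p., $Q_n(\bu)\ge c\|\bu\|^2$ whenever $\bth_0+\bu\in K$.
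\item For every finite $\Gamma$ there is $b>0$ such that, w.h.p., $L_n(\bth)\le C-b|\log\sigma|$ for all $\bth\in\Theta$ with $\gamma\le\Gamma$.
\end{enumerate}
\end{proposition}

\begin{rem}
Part (a), and part (b) on a small ball, correspond to Propositions 2.6 and 2.1 of DPR. Writing a likelihood through the cumulative hazard is standard in survival analysis \citep{ABGK93}. Combining compactness with the Kullback--Leibler inequality is the method of \citet{Wald49}, which \citet{Dombry15} adapted to block maxima. The gain from \eqref{eq:identity} is that this method can be applied to the ratio $Q_n(\bu)/\|\bu\|^2$, and so gives the local and the non-local bound at once.
\end{rem}

\subsection{Asymptotic theory of the posterior distribution}

The prior density of the shape and the unnormalised scale is a product of factors $\pish$ and $\pisc$. It may be improper, and $\pisc$ may depend on the data. We impose the assumptions of DPR.

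\begin{cond}\label{cond:prior}
\begin{enumerate}[label=(\alph*)]
\item There are $\delta,C>0$ such that, w.h.p., $a\,\pisc(a)>\delta$ and $\sup_{\sigma>0}\sigma a\,\pisc(a\sigma)\le C$. For every $\eta>0$ there is $\epsilon>0$ such that, w.h.p., $\sup_{|\sigma-1|<\epsilon}|\pisc(a\sigma)/\pisc(a)-1|<\eta$.
\item The function $\pish$ is integrable on $(-1/2,0)$, bounded on $(0,\infty)$, and positive and continuous at $\gamma_0$.
\end{enumerate}
\end{cond}

Dividing the scale parameter by $a$ turns the posterior computed from the raw excesses into
\[
\Upsilon_n(B)=\frac{\int_Be^{kL_n(\bth)}\pi_n(\bth)\,\diff\bth}{\int_\Theta e^{kL_n(\bth)}\pi_n(\bth)\,\diff\bth},\qquad
\pi_n(\bth)=\frac{\pish(\gamma)\,\pisc(a\sigma)}{\pish(\gamma_0)\,\pisc(a)}.
\]
For $\Gamma>\gamma_0$, let $\Upsilon_n^\Gamma$ be defined in the same way with both integrals restricted to $\Theta_\Gamma=\{\bth\in\Theta:\gamma\le\Gamma\}$. Every assertion about a posterior includes the assertion that its denominator is w.h.p.\ positive and finite. The next condition is used only in the last part of the theorem.

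\begin{cond}\label{cond:small}
There is a constant $w$ such that, w.h.p., $W_n:=k^{-1}\sum_{i=1}^k\log(1/Z_i)\le w$.
\end{cond}

\begin{theorem}\label{thm:main}
Assume Conditions \ref{cond:so} and \ref{cond:prior}, and consider the three conclusions of Theorem 2.8 of DPR.
\begin{itemize}
\item (Contraction rate) There is $R>0$ such that, whenever $\varepsilon_n\to0$ and $\sqrt k\,\varepsilon_n\to\infty$,
\[
\Upsilon_n(\|\bth-\bth_0\|\ge\varepsilon_n)=\OP\big(e^{-Rk\varepsilon_n^2}\big).
\]
\item (Bernstein--von Mises) With the supremum taken over all Borel sets $B\subset\Real^2$,
\[
\sup_B\big|\Upsilon_n\big(\sqrt k(\bth-\bth_0)\in B\big)-\mathcal N(B;\bI^{-1}\sqrt k\,S_n,\bI^{-1})\big|=\oP(1).
\]
\item (Coverage probability) If $\lambda=0$ and $\alpha\in(0,1)$, the open interval between the posterior $\alpha/2$- and $(1-\alpha/2)$-quantiles of $\gamma$ contains $\gamma_0$ with probability $1-\alpha+o(1)$.
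\end{itemize}
Then:
\begin{enumerate}[label=(\roman*)]
\item All three hold for $\Upsilon_n^\Gamma$ in place of $\Upsilon_n$, for every finite $\Gamma>\gamma_0$.
\item All three hold for $\Upsilon_n$ if and only if, for some finite $\Gamma>\gamma_0$,
\begin{equation}\label{eq:escape}
\Upsilon_n(\gamma>\Gamma)=\OP\big(e^{-k\varepsilon_n^2}\big)\quad\text{for every sequence }\varepsilon_n\to0.
\end{equation}
\item All three hold for $\Upsilon_n$ if $\pish$ has bounded support, or if Condition \ref{cond:small} is satisfied.
\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:DPR}
Condition \ref{cond:small} is implicit in the argument of DPR. At $\sigma=1$, the third inequality of their Theorem 2.4 says that, w.h.p., for all large $\gamma$ and a constant $c_5$,
\[
L_n(\gamma,1)+\log\gamma\le L_n(\bth_0)-c_5-\frac{\log\gamma}{2\gamma}.
\]
As $\gamma\to\infty$ the left-hand side tends to $W_n$. Thus $W_n\le L_n(\bth_0)-c_5$ w.h.p., and Condition \ref{cond:small} follows from Proposition \ref{prop:lik}.
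\end{rem}

\subsection{The role of small excesses}

Let $Z_{\min}=\min_iZ_i$ and $\log^+=\max(\log,0)$. For a smooth $F_0$, $Z_{\min}$ is typically of order $1/k$. The next result shows that Condition \ref{cond:small} tolerates far smaller values.

\begin{proposition}\label{prop:suff}
Under Condition \ref{cond:so}, Condition \ref{cond:small} holds if $\log^+(1/Z_{\min})=\oP(\sqrt k)$. This is so in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The ratio $tU_0'(t)/a_0(t)$ is bounded away from zero for almost all large $t$. (Under von Mises' condition it tends to one.)
\item $F_0$ has a bounded density and $\log n=o(\sqrt k)$.
\end{enumerate}
\end{proposition}

Condition \ref{cond:so} alone does not detect perturbations of the excesses of order $o(A(n/k))$, and these can be much larger than $1/k$. This leads to the following counterexample.

\begin{proposition}\label{prop:counter}
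Let $k=\lfloor n^{4/7}\rfloor$, and let $F_0$ be the absolutely continuous distribution with
\[
U_0(t)=j+j^{1/4}+e^{-j^2}(t-j),\qquad j<t\le j+1,\quad j=1,2,\ldots
\]
Take $\pisc(\sigma)=1/\sigma$ and any $\pish$ that satisfies Condition \ref{cond:prior}(b) at $\gamma_0=1$ and has $\inf_{\gamma>0}e^\gamma\pish(\gamma)>0$. Then Conditions \ref{cond:so} and \ref{cond:prior} hold with $\gamma_0=1$ and $\lambda=0$, and the posterior is w.h.p.\ well defined, but
\[
\Upsilon_n(\gamma\le\Gamma)=\oP(1)\quad\text{for every finite }\Gamma .
\]
In particular, each of the three conclusions in Theorem \ref{thm:main} fails for $\Upsilon_n$.
\end{proposition}

\begin{rem}
The proposition applies to the uniform, maximal data information and Jeffreys priors on $\Theta$, which are the three non-informative examples of DPR. It does not conflict with the propriety results of \citet{CC07} and \citet{NA16}, since the posterior here is proper but inconsistent. A related effect of tied observations in Student-$t$ models was pointed out by \citet{FS99}.
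\end{rem}

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Comparison with an exact GP sample}\label{sec:coupling}

Fix $\kappa$ with $\max(0,-\gamma_0)<\kappa<1/2$, and put $q=\gamma_0+\kappa$. Then $q>\max(0,\gamma_0)$, so $D(x)\le Cx^q$ for $x\ge1$. We use a weak form of the inequality of \citet{Drees98}, see also \citet[Theorem 2.3.6]{dHF06}: under Condition \ref{cond:so} there are $M_0,t_0$ such that
\begin{equation}\label{eq:drees}
|\Rem(t,x)|\le M_0|A(t)|\,x^q,\qquad t\ge t_0,\quad x\ge1/2 .
\end{equation}
For completeness, here is a derivation. The limit in Condition \ref{cond:so} is locally uniform in $x$ \citep[Remark B.3.8]{dHF06}, which gives \eqref{eq:drees} for $x\le2$. With $g(t)=a_0(2t)/a_0(t)$,
\[
\Rem(t,2x)=\Rem(t,2)+\{g(t)-2^{\gamma_0}\}D(x)+g(t)\Rem(2t,x).
\]
Taking $x=2$ shows that $g(t)=2^{\gamma_0}+O(|A(t)|)$. Hence $g(t)|A(2t)/A(t)|\le2^{q'}$ for some $q'<q$ and all large $t$. If \eqref{eq:drees} holds at some $x\ge1$, then $|\Rem(t,2x)|\le(C+2^{q'}M_0)|A(t)|x^q$. So it holds at $2x$ as well, provided that $M_0\ge C/(2^q-2^{q'})$.

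We now use the standard Pareto representation of the sample. Enlarging the probability space if necessary, write $Y_i=U_0(\xi_i)$ with i.i.d.\ standard Pareto $\xi_i$, and let $T=\xi_{n-k,n}$. The $k$ ratios $\xi_i/T$ that exceed one, listed in order of their indices, are i.i.d.\ standard Pareto variables $V_1,\ldots,V_k$. Put $X_i=D(V_i)$, and relabel the excesses so that $Z_i=\{U_0(TV_i)-U_0(T)\}/a$.

Since $1/T$ is $\mathrm{Beta}(k+1,n-k)$, Chebyshev's inequality gives $\tau:=kT/n=1+\OP(k^{-1/2})$. Put $\zeta_n=\tau^{\gamma_0}$. Then $Z_i=\zeta_nX_i+\Rem(n/k,\tau V_i)-\Rem(n/k,\tau)$, and \eqref{eq:drees} yields
\begin{equation}\label{eq:rescaled}
\max_i V_i^{-q}\,|Z_i/\zeta_n-X_i|=\OP(|A(n/k)|).
\end{equation}
As $\zeta_n=1+\OP(k^{-1/2})$ and $X_i\le CV_i^q$, it follows that
\begin{equation}\label{eq:close}
|Z_i-X_i|\le\eta_nV_i^q\quad\text{for all }i\le k,\qquad\text{with }\eta_n=\OP(k^{-1/2}).
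\end{equation}
The next lemma and the proof of Proposition \ref{prop:lik} use nothing about the nonnegative variables $Z_i$ except \eqref{eq:close}.

\begin{lemma}\label{lem:lln}
If \eqref{eq:close} holds, then w.h.p.\ all $Z_i$ lie in $\Supp$, and $\|\bv\|$ is $\oP(\sqrt k)$ uniformly on the support of $\mu_n$. Moreover, in probability, $\|\Gb_n-\Gb_0\|_\infty\to0$ and $\mu_nf\to\mu_0f$ for $f=1,\bv,\bv\bv^\top$. Finally,
\begin{equation}\label{eq:scoreX}
S_n=\frac1k\sum_{i=1}^k\dot\ell_{\bth_0}(X_i)+\eta_n\OP(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\max_iV_i=\OP(k)$ and $\kappa<1/2$, so $\omega_n:=\eta_n\max_iV_i^\kappa=\oP(1)$. Work on the event $(1+|\gamma_0|)\omega_n\le1/2$. Let $J_i$ be the closed interval with endpoints $X_i$ and $Z_i$. Its length is at most $\eta_nV_i^\kappa V_i^{\gamma_0}$, and $1+\gamma_0X_i=V_i^{\gamma_0}$. Hence every $z\in J_i$ satisfies $1+\gamma_0z\ge V_i^{\gamma_0}/2$ and $1+z\le CV_i^q$. It follows that $J_i\subset\Supp$ and
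\begin{equation}\label{eq:J}
\int_{J_i}\frac{\diff z}{1+\gamma_0z}\le2\eta_nV_i^\kappa\le2\omega_n,\qquad\sup_{z\in J_i}\|\bv(z)\|\le CV_i^\kappa .
\end{equation}
The last bound also holds on $[0,X_i]$, because $\|\bv(D(x))\|\le Cx^\kappa$ for $x\ge1$. Thus $\|\bv\|=\OP(k^\kappa)$ uniformly on the support of $\mu_n$.

The first bound in \eqref{eq:J} gives $|\Gb_0(Z_i)-\Gb_0(X_i)|\le2\omega_n$. The variables $\Gb_0(X_i)$ are i.i.d.\ uniform, so the Glivenko--Cantelli theorem yields $\|\Gb_n-\Gb_0\|_\infty=\oP(1)$.

Let $\mu_n^X$ be defined like $\mu_n$, but from the $X_i$. Then $\mu_n^Xf=k^{-1}\sum_i\int_0^{X_i}f(z)\,\diff z/(1+\gamma_0z)$ is an average of i.i.d.\ terms with mean $\mu_0f$. For $f=1,\bv,\bv\bv^\top$ and $j=0,1,2$ respectively, \eqref{eq:J} gives
\[
\|\mu_nf-\mu_n^Xf\|\le\frac{C\eta_n}k\sum_{i=1}^kV_i^{(j+1)\kappa}.
\]
Since $\Expect V^{2\kappa}<\infty$, this is $\eta_n\OP(1)$ for $j\le1$ and $\omega_n\OP(1)$ for $j=2$. The law of large numbers now gives $\mu_nf\to\mu_0f$. Applying \eqref{eq:score} to both samples gives \eqref{eq:scoreX}.
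\end{proof}

\subsection{Proof of Proposition \ref{prop:lik}}

The first assertions follow from Lemma \ref{lem:lln}, the central limit theorem and $L_n(\bth_0)=-(1+\gamma_0)\mu_n1$.

\medskip\noindent(a) Let $\bu=\bt/\sqrt k$ with $\|\bt\|\le m$. By Lemma \ref{lem:lln}, the denominator in \eqref{eq:Q} is $1+\oP(1)$, uniformly in $\bt$ and on the support of $\mu_n$. Since $\mu_n\bv\to\mu_0\bv$ and $\mu_n(\bv\bv^\top)\to\bI$, the claim follows from \eqref{eq:quad}.

\medskip\noindent(b) By Lemma \ref{lem:lln}, it suffices to find $c>0$ such that the inequality holds for \emph{every} finite sample from $\Supp$ with $\|\Gb_n-\Gb_0\|_\infty+\|\mu_n\bv-\mu_0\bv\|\le c$. Suppose there is no such $c$. Then there are deterministic samples, with associated $\Gb^{(j)}$, $\mu^{(j)}$ and $Q^{(j)}$, and points $\bu_j\neq\bm0$ in $K-\bth_0$, such that
\[
\Gb^{(j)}\to\Gb_0,\qquad\mu^{(j)}\bv\to\mu_0\bv,\qquad Q^{(j)}(\bu_j)<\|\bu_j\|^2/j .
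\]
Along a subsequence, $\bu_j\to\bu\in K-\bth_0$ and $\bu_j/\|\bu_j\|\to\be$. The Lebesgue density of $\mu^{(j)}$ converges pointwise on $\Supp$ to that of $\mu_0$, which is positive, and $x\mapsto1/(1+x)_+$ is continuous as a map into $(0,\infty]$. Divide \eqref{eq:Q} by $\|\bu_j\|^2$ and apply Fatou's lemma to the first term. The other terms converge. Using \eqref{eq:quad} when $\bu=\bm0$, we get
\[
\liminf_{j\to\infty}\frac{Q^{(j)}(\bu_j)}{\|\bu_j\|^2}\ge
\begin{cases}Q_0(\bu)/\|\bu\|^2,&\text{if }\bu\ne\bm0,\\[2pt] \frac12\be^\top\bI\be,&\text{if }\bu=\bm0.\end{cases}
\]
Both values are positive, the first by \eqref{eq:KL}. This is a contradiction.

\medskip\noindent(c) We may assume $\Gamma>0$. Put $b=1/(4\Gamma+2)$. By \eqref{eq:hazard},
\[
L_n(\bth)=-\log\sigma-\int_0^\infty\frac{1+\gamma}{(\sigma+\gamma z)_+}\,\Gb_n(z)\,\diff z .
\]
In particular $L_n(\bth)\le-\log\sigma$, which settles the case $\sigma\ge1$. For $z\ge2\sigma$ and $-1/2<\gamma\le\Gamma$,
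\[
\frac{1+\gamma}{(\sigma+\gamma z)_+}\ge\frac{1+\gamma}{(1/2+\gamma)z}\ge\frac{1+2b}z .
\]
Choose $\epsilon>0$ with $(1+2b)\Gb_0(\epsilon)>1+b$. W.h.p.\ the same inequality holds for $\Gb_n(\epsilon)$. Integrating only over $[2\sigma,\epsilon]$ then gives
\[
L_n(\bth)\le-\log\sigma-(1+b)\log^+\frac{\epsilon}{2\sigma}\le b\log\sigma+(1+b)\log\frac2\epsilon,
\]
which settles the case $\sigma<1$.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

We use only two consequences of Condition \ref{cond:prior}(a) and of the continuity of $\pish$ at $\gamma_0$:
\begin{equation}\label{eq:prior}
\pi_n(\bth)\le\frac{C\pish(\gamma)}\sigma\ \text{ on $\Theta$, w.h.p.};\qquad
\sup_{\|\bth-\bth_0\|\le\epsilon_n}|\pi_n(\bth)-1|=\oP(1)\ \text{ for all }\epsilon_n\to0 .
\end{equation}
Fix a finite $\Gamma>\gamma_0$, and note that $\int_{-1/2}^\Gamma\pish<\infty$. For $\bth=\bth_0+\bt/\sqrt k$ define
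\[
p_n(\bt)=e^{k\{L_n(\bth)-L_n(\bth_0)\}}\pi_n(\bth)\,\mathbf 1(\bth\in\Theta_\Gamma),\qquad
\phi_n(\bt)=e^{\bt^\top\bD_n-\bt^\top\bI\bt/2}.
\]
After normalisation, $p_n$ is the density of $\sqrt k(\bth-\bth_0)$ under $\Upsilon_n^\Gamma$, and $\phi_n$ is the density of $\mathcal N(\bI^{-1}\bD_n,\bI^{-1})$. Steps 1 and 2 follow the classical $L^1$ proof of the BvM theorem \citep[Section 1.4]{GR03}.

\medskip\noindent\emph{Step 1: tails.} We show that there is $R>0$ such that, for all $0\le m_n=o(\sqrt k)$,
\begin{equation}\label{eq:tail}
\int_{\|\bt\|\ge m_n}p_n(\bt)\,\diff\bt=\OP\big(e^{-Rm_n^2}\big).
\end{equation}
By Proposition \ref{prop:lik}(c) there is $M>0$ such that, w.h.p., $L_n(\bth)-L_n(\bth_0)\le-b|\log\sigma|/2$ on the part of $\Theta_\Gamma$ where $|\log\sigma|>M$. By \eqref{eq:prior}, this part contributes at most $Ck\int_M^\infty e^{-kbs/2}\diff s\le Ce^{-kbM/2}$ to the integral.

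The rest of $\Theta_\Gamma$ lies in $K=[-1/2,\Gamma]\times[e^{-M},e^M]$. There, \eqref{eq:identity} and Proposition \ref{prop:lik}(b) give, w.h.p.,
\[
p_n(\bt)\le C\pish(\gamma)\,e^{\bt^\top\bD_n-c\|\bt\|^2}\le Ce^{\|\bD_n\|^2/(2c)}\,\pish(\gamma)\,e^{-c\|\bt\|^2/2}.
\]
Choose $r>0$ such that $\pish$ is bounded on $[\gamma_0-r,\gamma_0+r]$. The part of $K$ with $\|\bt\|>r\sqrt k$ contributes $\OP(ke^{-ckr^2/2})$, and the part with $m_n\le\|\bt\|\le r\sqrt k$ contributes $\OP(e^{-cm_n^2/2})$. As $m_n^2=o(k)$, this proves \eqref{eq:tail} with $R=c/2$.

\medskip\noindent\emph{Step 2: BvM and contraction for $\Upsilon_n^\Gamma$.} By \eqref{eq:identity}, Proposition \ref{prop:lik}(a) and \eqref{eq:prior}, $\int_{\|\bt\|\le m}|p_n-\phi_n|=\oP(1)$ for each fixed $m$. This remains true for some $m=m_n\to\infty$ that grows slowly enough. Outside that ball both integrals are $\oP(1)$, by \eqref{eq:tail} and the tightness of $\bD_n$. Therefore
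\begin{equation}\label{eq:L1}
\int|p_n-\phi_n|=\oP(1),\qquad\text{while}\qquad\int\phi_n\ge\frac{2\pi}{\sqrt{\det\bI}} .
\end{equation}
So $\int p_n$ is w.h.p.\ finite and bounded away from zero, and normalising gives the BvM statement. Dividing \eqref{eq:tail}, with $m_n=\sqrt k\,\varepsilon_n$, by $\int p_n$ gives the contraction rate.

\medskip\noindent\emph{Step 3: coverage for $\Upsilon_n^\Gamma$.} Let $\lambda=0$. The posterior of $\gamma$ is unchanged if we replace $Z_i$ by $Z_i/\zeta_n$ and $\pi_n(\gamma,\sigma)$ by $\pi_n(\gamma,\zeta_n\sigma)$. The new prior satisfies \eqref{eq:prior}, because $\zeta_n\to1$ in probability. By \eqref{eq:rescaled}, the new excesses satisfy \eqref{eq:close} with $\eta_n=\oP(k^{-1/2})$. Thus Steps 1 and 2 apply to them, and by \eqref{eq:scoreX} their normalised score $\widetilde\bD_n$ converges in law to $\mathcal N(\bm0,\bI)$.

Let $N_n$ be the first coordinate of $\bI^{-1}\widetilde\bD_n$ divided by $\sqrt{(\bI^{-1})_{11}}$, so that $N_n$ is asymptotically standard normal. With $\Phi$ the standard normal distribution function, the BvM statement gives
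\begin{equation}\label{eq:unif}
P_n:=\Upsilon_n^\Gamma(\gamma\le\gamma_0)=\Phi(-N_n)+\oP(1)\ \stackrel d\longrightarrow\ \mathrm{Uniform}(0,1).
\end{equation}
The posterior distribution function of $\gamma$ is continuous. Hence the coverage event contains $\{\alpha/2<P_n<1-\alpha/2\}$ and is contained in $\{\alpha/2\le P_n\le1-\alpha/2\}$. Its probability tends to $1-\alpha$, which completes the proof of (i).

\medskip\noindent\emph{Step 4: removing the truncation.} For every Borel set $B$ we have $|\Upsilon_n(B)-\Upsilon_n^\Gamma(B)|\le\Upsilon_n(\gamma>\Gamma)$. So \eqref{eq:escape} transfers to $\Upsilon_n$ the contraction rate (with constant $\min(R,1)$), the BvM statement and \eqref{eq:unif}, hence also the coverage. Conversely, the contraction rate with radius $\max(\varepsilon_n/\sqrt R,k^{-1/4})$ implies \eqref{eq:escape}. This proves (ii).

If $\pish$ has bounded support, then $\Upsilon_n=\Upsilon_n^\Gamma$ for large $\Gamma$. It remains to verify \eqref{eq:escape} under Condition \ref{cond:small}. For $\gamma>0$ and $z>0$,
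\[
z\,e^{\ell_\bth(z)}\le\frac z{\sigma+\gamma z}\le\frac1\gamma,\qquad\int_0^\infty z\,e^{\ell_\bth(z)}\,\frac{\diff\sigma}\sigma=1 .
\]
The second relation follows from the substitution $y=z/\sigma$; it is also the basis of the propriety proofs of \citet{CC07} and \citet{NA16}. Apply it to one excess, and apply the first relation to the other $k-1$. For $k\ge3$ and $\Gamma>0$ this gives
\begin{equation}\label{eq:large}
\int_\Gamma^\infty\!\!\int_0^\infty e^{kL_n(\bth)}\,\frac{\diff\sigma}\sigma\,\diff\gamma\le e^{kW_n}\int_\Gamma^\infty\gamma^{1-k}\,\diff\gamma=\frac{e^{kW_n}\,\Gamma^{2-k}}{k-2}.
\end{equation}
Take $\Gamma>\max(\gamma_0,0)$ with $\log\Gamma\ge w+\gamma_0+3$. W.h.p.\ $W_n\le w$ and $L_n(\bth_0)\ge-(2+\gamma_0)$, and $\pish$ is bounded on $(0,\infty)$. By \eqref{eq:prior} and \eqref{eq:large}, w.h.p.,
\[
k\int_{\gamma>\Gamma}e^{k\{L_n(\bth)-L_n(\bth_0)\}}\pi_n(\bth)\,\diff\bth\le Ce^{-k}.
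\]
The same expression with the integral taken over $\Theta_\Gamma$ equals $\int p_n$, which is w.h.p.\ finite and bounded away from zero by \eqref{eq:L1}. So $\Upsilon_n$ is w.h.p.\ well defined and $\Upsilon_n(\gamma>\Gamma)=\OP(e^{-k})$. This implies \eqref{eq:escape} and proves (iii).\qed

\subsection{Proof of Proposition \ref{prop:suff}}

By \eqref{eq:close}, $|Z_i-X_i|\le\omega_n(1+\gamma_0X_i)\le C\omega_nX_i$ if $V_i\ge2$, and $|Z_i-X_i|\le2^q\eta_n$ if $V_i<2$. So w.h.p.\ $Z_i\ge X_i/2$ for all $i$, except possibly those with $X_i<2^{q+1}\eta_n$. The density of $X$ is at most one and $\eta_n=\OP(k^{-1/2})$, so the number of exceptions is $\OP(\sqrt k)$. Hence
\[
W_n\le\frac1k\sum_{i=1}^k\log^+\frac2{X_i}+\OP(k^{-1/2})\log^+\frac1{Z_{\min}}=\Expect\log^+\frac2X+\oP(1),
\]
and the expectation is finite. This proves the first claim.

Put $V_{\min}=\min_iV_i$, so that $k\log V_{\min}$ is standard exponential. In case (a), the monotonicity of $U_0$ and the regular variation of $a_0$ give, w.h.p.,
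\[
Z_{\min}\ge a^{-1}\int_T^{TV_{\min}}U_0'(t)\,\diff t\ge C^{-1}\log V_{\min}.
\]
Thus $\log^+(1/Z_{\min})=\OP(\log k)$. In case (b), $F_0$ is Lipschitz and $F_0(U_0(t))=1-1/t$, so $(1-1/V_{\min})/T\le CaZ_{\min}$. Since $\log a=O(\log n)$, we get $\log^+(1/Z_{\min})=\OP(\log n)$.\qed

\subsection{Proof of Proposition \ref{prop:counter}}

\emph{The hypotheses hold.} We have $U_0(t)=t+t^{1/4}+O(1)$. With $\gamma_0=1$ and $a_0(t)=t+t^{1/4}/4$,
\[
\Rem(t,x)=\frac{t^{1/4}\{x^{1/4}-1-(x-1)/4\}+O(1)}{a_0(t)}.
\]
So the limit in Condition \ref{cond:so} holds with $\rho=-3/4$ and $A(t)=-\frac3{16}t^{-3/4}$. Moreover, $\sqrt k\,A(n/k)=O(n^{-1/28})$. Condition \ref{cond:prior} is immediate. By Proposition \ref{prop:lik}(c), for each finite $\Gamma$, w.h.p.
\begin{equation}\label{eq:bulk}
\int_{\Theta_\Gamma}e^{kL_n(\bth)}\pi_n(\bth)\,\diff\bth\le e^{Ck}.
\end{equation}
All $Z_i$ are positive almost surely, so \eqref{eq:large} is finite and the posterior is w.h.p.\ well defined.

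\medskip\noindent\emph{The smallest excess is very small.} If $T=\xi_{n-k,n}$ and $\xi_{n-k+1,n}$ lie in different intervals $(j,j+1]$, then exactly $k$ of the $\xi_i$ exceed the integer $\lceil T\rceil$. For any fixed integer $j$, the probability that exactly $k$ of them exceed $j$ is at most
\[
\max_{0\le p\le1}\binom nkp^k(1-p)^{n-k}=O(k^{-1/2})=O(n^{-2/7}),
\]
by Stirling's formula at $p=k/n$. Since $T=n/k+\OP(n^{1/7})$, w.h.p.\ $\lceil T\rceil$ belongs to a deterministic set of $O(n^{1/7}\log n)$ integers. By the union bound, the two order statistics w.h.p.\ lie in the same interval $(j,j+1]$, where $j\ge n^{3/7}/2$. Also, $Y_{n,n}=\OP(n)$ and $a\to\infty$. Thus, w.h.p.,
\[
Z_{\min}\le e^{-j^2}\le s:=\exp(-n^{5/7}),\qquad\max_iZ_i\le n .
\]

\medskip\noindent\emph{The posterior escapes.} Let $2k\le\gamma\le2k+1$ and $s\le\sigma\le2s$, with $n$ large. The GP density equals $\sigma^{1/\gamma}(\sigma+\gamma z)^{-1-1/\gamma}$. It is at least $s^{1/(2k)}n^{-4}$ for $z\le n$, and at least $(2s)^{-1}(1+\gamma)^{-2}\ge s^{-1}n^{-4}$ for $z\le s$. So w.h.p.\ $e^{kL_n(\bth)}\ge s^{-1/2}n^{-4k}$ on this rectangle, whose $\pi_n$-mass is at least $C^{-1}e^{-2k}$. The denominator of $\Upsilon_n$ is therefore w.h.p.\ at least
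\[
\exp\big(\tfrac12n^{5/7}-Ck\log n\big).
\]
Since $k\le n^{4/7}$, comparison with \eqref{eq:bulk} gives $\Upsilon_n(\gamma\le\Gamma)=\oP(1)$. Contraction and the BvM statement then fail. Every fixed posterior quantile of $\gamma$ tends to infinity in probability, so the coverage probability tends to zero.\qed

\end{document}
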